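\documentclass[openany]{amsbook}

\usepackage{amsfonts,amsmath,amsthm,amssymb,tikz}

\numberwithin{section}{chapter}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\wh}{\widehat}
\newcommand{\del}{\partial}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Nice Heegaard diagrams, one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkar and Wang proved that the hat version of Heegaard Floer homology
with coefficients in $\F_2$ is computable. Every pointed Heegaard
diagram can be made nice, and the differential of a nice diagram counts
empty embedded bigons and squares. We give a shorter proof.

We first join the basepoints to both sides of every $\alpha$ circle. We
then choose a spanning forest of the regions and remove its leaves one
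at a time, always by the same isotopy. This needs no complexity
function, no case analysis and no handleslides, and it works for any
number of basepoints. We identify the domains of index one by stacking
rows of squares on their longest $\alpha$ side, without appealing to
holomorphic curves.
\end{abstract}

\maketitle

\chapter{Before the pruning}

Heegaard Floer homology asks us to count the solutions of a differential
equation. In 2006, Sucharit Sarkar and Jiajun Wang found that with a
suitable diagram we may count bigons and squares instead. Most of their
labor went into finding the diagram, and our purpose is to show that
most of that labor can be saved.

\section{The theorem and its history}

A pointed Heegaard diagram is called \emph{nice} if its regions without
basepoints are all bigons or squares. The following result of \cite{SW}
is the subject of Chapter 2 of Sarkar's thesis \cite{Sar}, where it
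answers the question of computability with which the thesis opens. We
state it in a slightly stronger form, since the original allows
handleslides in the first part.

\begin{thm}\label{thm:main}
Let $\mc{H}$ be a Heegaard diagram, with any number of basepoints, for a
closed oriented three-manifold $Y$.
\begin{enumerate}
\item There is an algorithm which makes $\mc{H}$ nice and admissible by
  isotopies of the $\beta$ circles. The isotopies avoid the basepoints,
  and can be made to avoid any given finite set disjoint from the
  circles.
\item If $\mc{H}$ is nice and admissible, then the coefficient of $y$ in
  $\wh{\del}x$ is the number, modulo $2$, of empty embedded bigons and
  squares from $x$ to $y$ that avoid the basepoints.
\end{enumerate}
Consequently there is an algorithm to compute $\wh{HF}(Y;\F_2)$, and
likewise the hat version of knot Floer homology over $\F_2$.
\end{thm}

The proofs of the first part in \cite{SW} and \cite{Sar} begin by
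removing the regions that are not disks. They then push a finger out of
a bad region, distinguish cases according to where it lands, and check
in each case that a lexicographic complexity goes down. The awkward
cases are those in which a finger comes back to where it has already
been, and one of them calls for a handleslide. Hales, Karabash and Lock
\cite{HKL} made this procedure faster, while retaining it as the main
step. Ozsv\'{a}th, Stipsicz and Szab\'{o} \cite{OSS} build nice diagrams
from pair-of-pants decompositions, at the price of extra basepoints.

The idea closest to ours is due to Olga Plamenevskaya \cite{Pla}. She
observed that the handleslide case never occurs for diagrams coming from
open books, because there each circle borders the basepoint region. We
arrange a two-sided version of this condition at the outset. (Every nice
diagram satisfies such a condition, by Lipshitz, Manolescu and Wang
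\cite[Lemma 3.1]{LMW}.) The point is that it does much more than remove
one case. It turns the $\beta$ curves into chords in disks, and a walk
across the chords of a disk never comes back. We can therefore dispose
of a whole region in one move, passing all its extra corners to bigons
and to regions whose turn has not yet come. The move is made of the
multi-finger moves of \cite{Sar}, and the induction is on the number of
nodes of a forest.

For the second part, \cite{SW} and \cite{Sar} determine the source of a
holomorphic curve, show that it immerses in the Heegaard surface, and
then rule out double points. We work with the domain directly. The
purely combinatorial form of the statement appears in \cite{OSS}, and
our way of growing a rectangle is in the spirit of the arguments for
grid diagrams in \cite[Chapter 3]{Sar}. No result about nice diagrams is
assumed below. The stable homotopy types constructed later in \cite{Sar}
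are a separate subject, which we do not discuss.

\section{What we borrow from Floer theory}

A \emph{pointed Heegaard diagram} consists of a closed connected
oriented surface $\Sigma$ of genus $g$, two transverse families $\alpha$
and $\beta$ of $d=g+k-1$ disjoint circles each, and a set $z$ of $k$
basepoints. Each component of $\Sigma\setminus\alpha$, and each
component of $\Sigma\setminus\beta$, contains exactly one basepoint.
These components are planar, by a count of Euler characteristics. We
assume $d\geq 1$, since otherwise there is nothing to do.

The points of $\alpha\cap\beta$ are the \emph{vertices}, and they divide
the circles into \emph{edges}. The components of
$\Sigma\setminus(\alpha\cup\beta)$ are the \emph{regions}, and a region
is \emph{pointed} if it contains a basepoint. A \emph{generator} is a
set of $d$ vertices, one on each $\alpha$ circle and one on each $\beta$
circle. A \emph{domain} from a generator $x$ to a generator $y$ is an
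integer combination $D$ of regions with $\del((\del D)|_{\alpha})=y-x$.
Its coefficients are called multiplicities. We write $D\geq0$ if none of
them is negative, and the \emph{support} of $D$ is the union of the
regions where they are non-zero.

The \emph{jump} of $D$ across an oriented edge is the multiplicity on
the left minus the multiplicity on the right. Call the points of
$(x\setminus y)\cup(y\setminus x)$ the \emph{corners} of $D$. The
definition of a domain says that, as we travel along an $\alpha$ or a
$\beta$ circle, the jump changes by $\pm1$ at each corner and is
otherwise constant. Let $n_v(D)$ be the average multiplicity of the four
quadrants at a vertex $v$. Then $4n_v(D)$ is odd at the corners and even
at all other vertices. A corner of a domain $D\geq 0$ is \emph{acute} if
$n_v(D)=\frac14$.

A combination of regions is \emph{periodic} if it vanishes at the
basepoints and its jump is constant along every circle. The diagram is
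\emph{admissible} if the only periodic $D\geq0$ is zero. In that case
$\wh{CF}$ is the $\F_2$-vector space spanned by the generators, with
$$\wh{\del}x=\sum_y\sum_D c(D)\,y.$$
Here $D$ runs over the domains from $x$ to $y$ that vanish at the
basepoints and have Maslov index $\mu(D)=1$, and $c(D)$ counts
holomorphic representatives up to translation. The homology is
$\wh{HF}(Y;\F_2)\otimes(\F_2^2)^{\otimes(k-1)}$ \cite{OS1,OS3}. A knot
is recorded by a second set of basepoints $w$, and the hat version of
knot Floer homology is obtained by keeping only the domains that also
vanish at $w$ \cite{OS2,Ras}.

We use Lipshitz's description of $c(D)$, for one or several basepoints,
just as \cite{SW,Sar} do. Let $\D$ be the closed unit disk. For the
product complex structure on $\Sigma\times\D$, a representative of $D$
is a holomorphic embedding $(p,q)\colon S\to\Sigma\times\D$ of a compact
bordered surface, possibly disconnected, with the following properties.
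The map $q$ is a $d$-fold branched covering, and $p$ covers each region
with the multiplicity given by $D$. Moreover $p$ takes $q^{-1}(-i)$ onto
$x$, takes $q^{-1}(i)$ onto $y$, and takes the arcs of $\del S$ over the
right and left halves of $\del\D$ into $\alpha$ and $\beta$
respectively. The translations are the automorphisms of $\D$ that fix
$\pm i$.

\begin{thm}\cite[Sections 1, 3 and 4]{Lip}\label{thm:lip}
\begin{enumerate}
\item A domain with a holomorphic representative satisfies $D\geq0$.
\item The Maslov index is
  $$\mu(D)=e(D)+\sum_{v\in x}n_v(D)+\sum_{v\in y}n_v(D).$$
  The Euler measure $e$ is additive, and equals $\chi(F)-\frac{r}{4}$
  on a surface $F$ with $r$ corners, all acute.
\item Suppose that every domain $D\geq0$ of index one which vanishes at
  the basepoints has an edge with multiplicities $0$ and $1$ on its two
  sides. Then, after a small generic perturbation of the circles, the
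  product complex structure achieves transversality for these domains
  and may be used to compute $\wh{\del}$.
\end{enumerate}
\end{thm}

The last part is Lemma 3.10 of \cite{Lip}, together with the discussion
of boundary injectivity around it. This is all the analysis that we
shall borrow.

\chapter{Squaring things away}

We first explain why a nice diagram is worth having, and then how to get
one. The two sections can be read in either order.

\section{What niceness buys}

Throughout this section the diagram is nice and admissible.

\begin{defn}
A domain from $x$ to $y$ with $2m$ corners is an \emph{empty embedded
$2m$-gon} if it is an embedded closed disk with multiplicity one, all its
corners are acute, and it contains no point of $x\cap y$. It is a bigon
if $m=1$ and a square if $m=2$.
\end{defn}

Give every edge length one. Regard each unpointed square region as a
unit square, and each unpointed bigon region as a unit square modulo the
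half-turn about its center. In this way a bigon becomes a square that
has been folded up, and we can treat both kinds of region at once.

\begin{defn}
A \emph{patch} is an orientation-preserving map
$f\colon[0,a]\times[0,b]\to\Sigma$, where $a$ and $b$ are positive
integers, which takes each unit cell onto an unpointed region in the
manner just described. We require that it take horizontal lattice lines
into $\alpha$ and vertical ones into $\beta$, and that it be locally
injective except at the centers of the cells that map to bigons.
\end{defn}

A lattice line of a patch runs along its circle without turning back.
The map on one cell determines the map on its neighbors, so two patches
on the same rectangle that agree on one cell agree everywhere. If the
regions just above the top line are all unpointed, then we can add
another row, the new cells fitting together because exactly four
quadrants meet at each vertex. In the same way, an arc of $\alpha$ edges
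with only unpointed regions on its left is the bottom line of a patch of
height one.

We cannot keep adding rows forever. An infinite column would eventually
be periodic, and the regions in one period would form a set closed under
crossing $\alpha$ edges. They would then make up a component of
$\Sigma\setminus\beta$ without a basepoint.

\begin{thm}\label{thm:shape}
Let $D\geq0$ be a domain from $x$ to $y$ which vanishes at the
basepoints and has $\mu(D)=1$. Then $D$ is an empty embedded bigon or an
empty embedded square.
\end{thm}

\begin{proof}
Admissibility gives $x\neq y$, so $D$ has $2m$ corners with $m\geq1$.
The index formula reads
$$1=e(D)+\sum_{v\text{ a corner}}n_v(D)+2\sum_{v\in x\cap y}n_v(D).$$
Since the diagram is nice, $e(D)$ is half the total multiplicity of the
bigon regions. Each corner contributes an odd multiple of $\frac14$, and
each point of $x\cap y$ contributes either $0$ or at least $1$.
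Therefore $n_v(D)=0$ on $x\cap y$, and $m\leq2$. If $m=2$, then $e(D)=0$
and all corners are acute. If $m=1$, then at least one corner is acute,
and both are if $e(D)>0$.

It follows that the jump vanishes along every circle through a point of
$x\cap y$. Every other circle carries two corners, at least one of them
acute, so its jump is $\pm1$ on one of the arcs between them and $0$ on
the other. Call the first arc a \emph{side} of $D$, and call its bank of
higher multiplicity the \emph{inner} bank. There are $m$ sides on
$\alpha$ and $m$ on $\beta$, and each corner is an end of exactly one
side of each kind.

Let $A$ be a longest $\alpha$ side, and let $a$ be its length. The
regions on its inner bank belong to the support, and so are unpointed.
Let $f\colon[0,a]\times[0,b]\to\Sigma$ be the tallest patch that stands
on the inner bank of $A$ and has all its cells in the support. Some
region just above the top line has multiplicity zero, or we could add a
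row. The edge beneath that region therefore belongs to an $\alpha$ side
$A'$, and the cell under it is on the inner bank.

We claim that \emph{if $A'=A$, then $e(D)>0$}. Say that this edge is the
top of column $s$ and also the bottom of column $t$. Let $\rho$ be the
half-turn of the plane that exchanges the top cell of column $s$ with
the bottom cell of column $t$. It preserves the block formed by these
two columns and those between them. The two cells lie on the same bank
of the same edge, so $f\circ\rho$ and $f$ agree on them, and hence on
the block. Thus $f$ is not injective near the center of the block, and
the cell there maps to a bigon. This proves the claim.

If $m=1$, then $A'=A$, so $e(D)>0$. If $m=2$, then $e(D)=0$, so
$A'\neq A$. In either event all corners are acute, and every $\alpha$
side is $A$ or $A'$.

An acute corner has only one quadrant in the support. Hence no lattice
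point of the patch, other than its four extreme points, maps to a
corner. In particular, the jump is constant along each lattice line. A
horizontal line with non-zero jump lies in an $\alpha$ side, and by the
choice of $a$ it is the whole side and ends at corners. So the top line
is $A'$, and the interior horizontal lines have no jump.

The four extreme points now map to corners, and every corner arises in
this way. Since the corners are acute, the left and right lines have
non-zero jump. They are therefore $\beta$ sides, and there are no
others. Thus every $\beta$ side has length $b$. An interior vertical
line also has length $b$ and meets no corner, so it cannot lie in a
$\beta$ side, and it has no jump either.

We conclude that $D$ has multiplicity $1$ on every cell, as it does at a
corner, and multiplicity $0$ just outside the perimeter. The image of
$f$ is consequently a connected subsurface $F$, bounded by the sides and
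having $2m$ acute corners. The difference $D-F$ has no jumps and
vanishes at the basepoints, so $D=F$. Finally
$\chi(F)-\frac m2=e(D)=1-\frac m2$, so $F$ is a disk. It is empty because
$n_v(D)=0$ on $x\cap y$.
\end{proof}

Theorem \ref{thm:shape} verifies the hypothesis of Theorem
\ref{thm:lip}(3), so we may count with the product complex structure.
The count is the standard one, and we include it for completeness.

\begin{thm}\label{thm:count}
An empty embedded bigon or square $D$ that avoids the basepoints has
$\mu(D)=1$ and $c(D)=1$.
\end{thm}

\begin{proof}
If $D$ has $2m$ corners, then $\mu(D)=(1-\frac m2)+\frac{2m}{4}=1$.

Let $(p,q)$ be a representative, and let $S_0$ be a component of its
source on which $p$ is not constant. By the open mapping theorem
$p(S_0)\subset D$, so the marked points of $S_0$ map to corners. Each
boundary arc of $S_0$ starts at a corner and follows a circle inside
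$D$. It must stay in a side, because the circle leaves $D$ at both ends
of the side. Thus $p\colon S_0\to D$ is a branched covering. As $D$ has
multiplicity one, there is exactly one such component, and $p$
identifies it conformally with $D$. The remaining components are disks
of degree one over $\D$, one mapping to each point of $x\cap y$, and
they involve no choice.

It remains to count the possible maps $q\colon D\to\D$. Identify both
disks with the upper half-plane, so that $-i$ and $i$ become $0$ and
$\infty$, and the corners become real numbers $x_1,\ldots,x_m$ and
$y_1,\ldots,y_m$. By Schwarz reflection,
$$q(\zeta)=\lambda\prod_{j=1}^m\frac{\zeta-x_j}{\zeta-y_j}$$
for some real $\lambda\neq0$. The zeros and poles alternate, so the
residues all have the same sign. Hence $q$ preserves the upper
half-plane for exactly one sign of $\lambda$, and then it does define a
representative. Multiplying $\lambda$ by a positive number is a
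translation, so $c(D)=1$.
\end{proof}

\section{Niceness by pruning}

We now start with an arbitrary pointed diagram. The $\alpha$ circles will
never move, and the $\beta$ circles will move in just one way. Let
$\gamma$ be an embedded arc, transverse to the circles and missing the
vertices. To \emph{push along $\gamma$} is to slide all the $\beta$ arcs
that cross $\gamma$ forward, together, until they are just past its
terminal point. They become a family of thin nested fingers. This
isotopy is supported near the part of $\gamma$ that begins at its first
crossing with $\beta$.

\begin{defn}
A \emph{spoke} is an embedded arc that starts at a basepoint and meets
$\alpha$ only at its other end. A diagram is \emph{anchored} if it comes
with one spoke arriving at each of the two banks of each $\alpha$
circle, the spokes being disjoint from $\beta$, and from one another
except at the basepoints.
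\end{defn}

\begin{lem}\label{lem:anchor}
Every diagram can be anchored by an isotopy of $\beta$. An anchored
diagram is admissible. Cutting it along the $\alpha$ circles and the
spokes produces disks, in which $\beta$ appears as a family of disjoint
chords.
\end{lem}

\begin{proof}
Cut $\Sigma$ along $\alpha$. In each piece, join the basepoint to all
the boundary circles by arcs that meet only at the basepoint. Choose the
arcs transverse to $\beta$, and ending at distinct points of
$\alpha\setminus\beta$. Prolong each arc slightly across $\alpha$ and
push along it. The arcs are now disjoint from $\beta$, and the diagram
is anchored.

Let $D\geq0$ be periodic. Both banks of any $\alpha$ circle meet a
pointed region, where $D$ vanishes, so the constant jump across that
circle is both non-positive and non-negative. Hence $D$ is constant on
each component of $\Sigma\setminus\beta$. Each component has a
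basepoint, so $D=0$.

Each piece of $\Sigma\setminus\alpha$ is planar, and its spokes form a
tree that reaches every boundary circle once. Cutting along them
therefore leaves a disk. No $\beta$ circle lies inside such a disk, for
an innermost one would bound a component of $\Sigma\setminus\beta$ with
no basepoint.
\end{proof}

The chords divide these disks into \emph{faces}. A face that touches a
spoke is part of a pointed region, and the other faces are exactly the
unpointed regions. In particular, every unpointed region is already a
polygon.

The next definition keeps track of the regions that we have yet to deal
with.

\begin{defn}
A \emph{scaffold} is a forest $T$ embedded in $\Sigma\setminus\beta$,
with its nodes in distinct regions, such that
\begin{itemize}
\item each basepoint is a node, and each tree of $T$ contains exactly
  one basepoint;
\item each branch of $T$ (that is, each arc between adjacent nodes)
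  crosses $\alpha$ exactly once;
\item each region without a node is a bigon or a square.
\end{itemize}
A region that contains a node is said to be \emph{marked}.
\end{defn}

Every diagram has a scaffold in which all regions are marked. Indeed,
the regions in a component of $\Sigma\setminus\beta$ are connected to
one another across $\alpha$ edges, and we need only choose a spanning
tree in each component. At the other extreme, the basepoints alone form
a scaffold precisely when the diagram is nice. The following theorem
takes us from the one extreme to the other.

\begin{thm}\label{thm:prune}
Let $T$ be a scaffold for an anchored diagram, and let $T'$ be obtained
by deleting a leaf which is not a basepoint, together with its branch.
Then there is an isotopy of $\beta$, disjoint from the spokes and from
$T'$, after which $T'$ is a scaffold.
\end{thm}

\begin{proof}
Let $R$ be the region containing the leaf. Its branch leaves $R$ through
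an $\alpha$ edge $a$ and ends in a different marked region $R'$. The
region $R$ is a polygon; name its edges
$a,b_1,a_1,b_2,\ldots,a_{n-1},b_n$ in cyclic order, the $b_j$ being the
$\beta$ edges.

For each $j$, walk out of $R$ across $b_j$. Whenever we enter an
unmarked square, leave it by its other $\beta$ edge. The walk takes
place in one of the disks of Lemma \ref{lem:anchor}, and every chord
separates that disk. So no walk returns to a face, and no face other
than $R$ is visited by two walks. The $j$-th walk therefore stops, in a
face $E_j$ which is either an unmarked bigon or part of a marked region.

Let $\gamma_j$ be an arc that starts in $E_j$ next to the last chord
crossed, retraces the walk to $b_j$, runs through $R$ to $a$, and stops
just after crossing $a$. Since $R$ is a disk, we can choose the arcs
$\gamma_1,\ldots,\gamma_n$ to be disjoint. Neither $T'$ nor any spoke
enters $R$ or an unmarked square. Keeping the two ends of each arc
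short, we can therefore make the arcs miss $T'$ and the spokes as well.
Push along all the $\gamma_j$, as in Figure \ref{fig:prune}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \s in {0,7.4}{
\begin{scope}[xshift=\s cm]
\draw[line width=1.6pt] (-3,0)--(3,0);
\draw[line width=1.6pt] (-3,2)--(-1.8,2) to[out=0,in=-90] (-1,2.8)--(-1,4.5);
\draw[line width=1.6pt] (3,2)--(1.8,2) to[out=180,in=-90] (1,2.8)--(1,4.5);
\node at (-2.65,1.55) {$E_1$};
\node at (2.65,1.55) {$E_3$};
\node at (-0.5,4.2) {$E_2$};
\node at (1.9,-0.9) {$R'$};
\end{scope}}
\draw (-2,0)--(-2,2);
\draw (2,0)--(2,2);
\draw (-1,3)--(1,3);
\draw (-1,3.6)--(1,3.6);
\draw[dashed,->,rounded corners] (-2.4,1)--(-1.2,1)--(-1.2,-0.35);
\draw[dashed,->,rounded corners] (2.4,1)--(1.2,1)--(1.2,-0.35);
\draw[dashed,->] (0,3.9)--(0,-0.35);
\node at (-0.6,1.8) {$R$};
\node at (0.6,-0.3) {$a$};
\node at (-1.7,1.5) {$b_1$};
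\node at (0.5,2.7) {$b_2$};
\node at (1.7,1.5) {$b_3$};
\begin{scope}[xshift=7.4cm,rounded corners=2pt]
\draw (-2,0)--(-2,0.8)--(-1.4,0.8)--(-1.4,-0.4)--(-1,-0.4)--(-1,1.2)--(-2,1.2)--(-2,2);
\draw (2,0)--(2,0.8)--(1.4,0.8)--(1.4,-0.4)--(1,-0.4)--(1,1.2)--(2,1.2)--(2,2);
\draw (-1,3)--(-0.4,3)--(-0.4,-0.7)--(0.4,-0.7)--(0.4,3)--(1,3);
\draw (-1,3.6)--(-0.15,3.6)--(-0.15,-0.4)--(0.15,-0.4)--(0.15,3.6)--(1,3.6);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Pruning a leaf when $n=3$. The $\alpha$ curves are heavy, the
$\beta$ curves are light, and the arcs $\gamma_j$ are dashed.}
\label{fig:prune}
\end{figure}

On the near bank of $a$, the effect is to cut every chord that crosses
$\gamma_j$ and to lead its two halves alongside $\gamma_j$ until they
reach $a$. On the far bank, the halves are rejoined by nested caps. Here
is the full list of changes.

\begin{itemize}
\item The region $R$ falls into $n+1$ regions. The one between
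  $\gamma_j$ and $\gamma_{j+1}$ is a square, bounded by $a_j$, a half of
  each of $b_j$ and $b_{j+1}$, and a segment of $a$. The two outer ones
  are bigons, each bounded by a half of $b_1$ or $b_n$ and a segment
  of $a$.
\item Each square crossed by $\gamma_j$ becomes two squares, each
  bounded by an old $\alpha$ edge, two half chords and a segment of $a$.
\item The face $E_j$ is extended along the innermost finger as far as
  $a$, and gains two corners. If it was an unmarked bigon, it is now a
  square. Otherwise it is still part of a marked region.
\item Each family of caps cuts one bigon and a nest of squares out of
  $R'$. What is left of $R'$ is connected and contains its node.
\end{itemize}

It does not matter if several of the $E_j$ belong to the same marked
region, or to $R'$, since no condition is imposed on the shape of a
marked region. No regions have merged, and every region without a node
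of $T'$ is a bigon or a square. Hence $T'$ is a scaffold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Anchor the diagram by Lemma \ref{lem:anchor}, and choose a scaffold. As
long as the scaffold has a node other than the basepoints, it has a leaf
other than the basepoints, and we remove that leaf by Theorem
\ref{thm:prune}. When only the basepoints are left, the diagram is nice.
It is still anchored, and so it is admissible. Each step is a finite
operation on the diagram, and all the arcs along which we push can be
chosen to miss a given finite set. This proves the first part.

The second part follows from Theorems \ref{thm:lip}, \ref{thm:shape} and
\ref{thm:count}. There are finitely many generators and finitely many
domains with multiplicities $0$ and $1$, so the homology can now be
found by linear algebra. For a knot, we make the isotopies avoid $w$,
and count only those bigons and squares that miss $w$.
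\end{proof}

\chapter{Loose ends}

The proof rested on two observations. Once the diagram is anchored, a
finger cannot come back to its own trail. Once a region is marked, it
can absorb any number of corners until its own turn arrives.

The algorithm is also easy to estimate. Suppose that the anchored
diagram has $v$ vertices. It then has $v$ chords, and at most $v$
unpointed regions, so there are at most $v$ leaves to remove. Each
removal pushes any given chord at most once, creating two vertices when
it does, and so at most triples the number of vertices. The final
diagram therefore has at most $3^v v$ vertices. We do not know whether
the leaves can be removed in an order that keeps this number polynomial
in $v$.

Finally, a grid diagram is both nice and anchored with respect to either
one of its two sets of markings. Theorems \ref{thm:shape} and
\ref{thm:count} place no restriction on the multiplicities at the other
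set. They therefore also recover the count of empty rectangles by which
Manolescu, Ozsv\'{a}th and Sarkar \cite{MOS} compute the hat and minus
versions of knot Floer homology over $\F_2$, for knots in $S^3$.

\begin{thebibliography}{LMW08}

\bibitem[HKL07]{HKL}
J. Hales, D. Karabash and M. T. Lock, \emph{A modification of the
Sarkar--Wang algorithm and an analysis of its computational complexity},
arXiv:0711.4405.

\bibitem[Lip06]{Lip}
R. Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer
homology}, Geom. Topol. \textbf{10} (2006), 955--1096; correction, Geom.
Topol. \textbf{18} (2014), 17--30.

\bibitem[LMW08]{LMW}
R. Lipshitz, C. Manolescu and J. Wang, \emph{Combinatorial cobordism
maps in hat Heegaard Floer theory}, Duke Math. J. \textbf{145} (2008),
207--247.

\bibitem[MOS09]{MOS}
C. Manolescu, P. Ozsv\'{a}th and S. Sarkar, \emph{A combinatorial
description of knot Floer homology}, Ann. of Math. \textbf{169} (2009),
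633--660.

\bibitem[OSS12]{OSS}
P. Ozsv\'{a}th, A. Stipsicz and Z. Szab\'{o}, \emph{Combinatorial
Heegaard Floer homology and nice Heegaard diagrams}, Adv. Math.
\textbf{231} (2012), 102--171.

\bibitem[OS04a]{OS1}
P. Ozsv\'{a}th and Z. Szab\'{o}, \emph{Holomorphic disks and topological
invariants for closed three-manifolds}, Ann. of Math. \textbf{159}
(2004), 1027--1158.

\bibitem[OS04b]{OS2}
P. Ozsv\'{a}th and Z. Szab\'{o}, \emph{Holomorphic disks and knot
invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS08]{OS3}
P. Ozsv\'{a}th and Z. Szab\'{o}, \emph{Holomorphic disks, link
invariants and the multi-variable Alexander polynomial}, Algebr. Geom.
Topol. \textbf{8} (2008), 615--692.

\bibitem[Pla07]{Pla}
O. Plamenevskaya, \emph{A combinatorial description of the Heegaard
Floer contact invariant}, Algebr. Geom. Topol. \textbf{7} (2007),
1201--1209.

\bibitem[Ras03]{Ras}
J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis,
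Harvard University, 2003.

\bibitem[Sar09]{Sar}
S. Sarkar, \emph{Topics in Heegaard Floer homology}, Ph.D. thesis,
Princeton University, 2009, arXiv:0906.2579.

\bibitem[SW10]{SW}
S. Sarkar and J. Wang, \emph{An algorithm for computing some Heegaard
Floer homologies}, Ann. of Math. \textbf{171} (2010), 1213--1236.

\end{thebibliography}

\end{document}
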